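\documentclass{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short derivation of the Plateau angle conditions]{A short derivation of the Plateau angle conditions for the vector-valued Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alikakos, Antonopoulos, and Damialis that Young's law holds along a triple junction of diffused interfaces in three dimensions. The stress tensor is tested against the dilations of a fixed cutoff function, and the limit is found by one application of dominated convergence. The junction line needs no separate treatment.
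\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

This note concerns the angles at which three diffused interfaces can meet in a solution $u:\R^3\to\R^3$ of the vector-valued Allen--Cahn equation
\begin{equation}\label{allen-cahn}
\Delta u-\nabla_{\!u}W(u)=0,
\end{equation}
where the potential $W$ has three wells, one for each phase. For soap films the answer is Plateau's first law, proved by Taylor \cite{taylor}: the three angles equal $120$ degrees. When the interfaces have different surface tensions $\sigma_{ij}$, the opening angles $\phi_i$ of the phases obey instead Young's law
\begin{equation}\label{youngs-law}
\frac{\sin\phi_1}{\sigma_{23}}=\frac{\sin\phi_2}{\sigma_{31}}=\frac{\sin\phi_3}{\sigma_{12}}.
\end{equation}

On the plane, Bronsard and Reitich \cite{bronsard-reitich} obtained \eqref{youngs-law} for the Allen--Cahn system by formal asymptotics, and Gui \cite{gui} proved it by means of Hamiltonian identities. The three-dimensional theorem is due to Alikakos, Antonopoulos, and Damialis \cite{aad}. There the interfaces are three half planes with a common edge, the \emph{spine}. The solution is assumed to approach the wells exponentially away from the interfaces, and to approach one-dimensional connections along them.

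The proof in \cite{aad} computes the flux of the divergence-free stress tensor of Alikakos \cite{alikakos-basic-facts} through a large sphere. Since the spine pierces the sphere, two polar caps are removed, and the rest is divided into strips and remainders by means of two angles that shrink at suitably related rates. Singular integrals on the strips must then be estimated. Sourdis \cite{sourdis} supplied a cancellation argument that clarifies the passage to the limit in some of them.

We prove the same theorem without surface integrals. We keep from \cite{aad} the stress tensor and the idea of working far up the spine, but replace the ball by a smooth cutoff. After the two directions tangent to an interface are rescaled, the integrand is bounded by a fixed integrable function, also near the spine. Thus there are no caps, strips, auxiliary rates, or singular integrals. The two regularity lemmas of \cite{aad} are replaced by a single inequality, which follows from the interior gradient estimate for Poisson's equation.

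Testing the stress tensor against compactly supported fields is a standard device in the study of sharp-interface limits; see Ilmanen \cite{ilmanen} and Hutchinson and Tonegawa \cite{hutchinson-tonegawa} for the scalar equation, and Bethuel \cite{bethuel} for planar systems. The form of the limiting tensor is noted in Alikakos \cite{alikakos-structure}. For related balance laws on the plane we refer to Kowalczyk, Liu, and Pacard \cite{kowalczyk-liu-pacard} and to Dai, Fu, Wang, and Wang \cite[Proposition 5.9]{dai-fu-wang-wang}. We use none of the results of these papers. Our point is that, under the hypotheses of \cite{aad}, the limit can be computed directly.

Section \ref{section:statement} contains the precise hypotheses and a lemma on the stress tensor. In section \ref{section:derivation} we derive Young's law as a balance of forces.

\section{Statement of the problem and preliminaries}
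\label{section:statement}

Let $W:\R^3\to[0,+\infty)$ be of class $C^2$ and vanish at three distinct points $a_1$, $a_2$, $a_3$. The nondegeneracy and coercivity assumed in \cite{aad} will not be needed. Let $u$ be a bounded classical solution of \eqref{allen-cahn} on $\R^3$. We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ that depends only on the fixed data, and not on the point or on the dilation parameter $R$ below.

The spine is the $x_3$ axis, with unit vector $e_3$. The interfaces are three distinct half planes
\[
\Gamma_{ij}=\{s\nu_{ij}+te_3 : s\ge0,\ t\in\R\},\qquad ij\in\{12,23,31\},
\]
where the \emph{conormal} $\nu_{ij}$ is a unit vector orthogonal to $e_3$. They divide space into three open wedges $C_1$, $C_2$, $C_3$, with arbitrary opening angles $\phi_1$, $\phi_2$, $\phi_3$. The interface $\Gamma_{ij}$ separates $C_i$ from $C_j$, and $n_{ij}$ is its unit normal pointing into $C_j$. We set
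\[
d(x)=\dist(x,\Gamma_{12}\cup\Gamma_{23}\cup\Gamma_{31}),
\]
so that $d(x)=\dist(x,\partial C_i)$ for $x\in C_i$.

\begin{hypothesis}[Exponential estimate]\label{hypothesis1}
For $x\in C_i$ we have $\lvert u(x)-a_i\rvert\lesssim\e^{-d(x)}$.
\end{hypothesis}

A \emph{connection} $U_{ij}:\R\to\R^3$ is a solution of $\ddot U_{ij}=\nabla_{\!u}W(U_{ij})$ that tends to $a_i$ at $-\infty$ and to $a_j$ at $+\infty$. Its \emph{action} is
\[
\sigma_{ij}=\int_{\R}\Big(\frac12\lvert\dot U_{ij}\rvert^2+W(U_{ij})\Big)\dd\eta>0.
\]
The map $V_{ij}(x)=U_{ij}(x\cdot n_{ij})$ is a bounded solution of \eqref{allen-cahn}.

\begin{hypothesis}[Connection hypothesis]\label{hypothesis2}
For each interface there is a connection $U_{ij}$ such that
\[
\lim_{R\to+\infty}u(x+Rp)=V_{ij}(x)
\]
whenever $x\cdot n_{ij}\ne0$ and $p=s\nu_{ij}+te_3$ with $s,t>0$.
\end{hypothesis}

Hypothesis \ref{hypothesis1} is the first hypothesis of \cite{aad}. Hypothesis \ref{hypothesis2} is contained in the second, since $x+Rp$ moves along a line parallel to $\Gamma_{ij}$ and not parallel to the spine, with both tangential coordinates tending to $+\infty$. No uniformity in $x$ or $p$ is assumed.

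The \emph{stress tensor} of a map $v$ is the matrix
\[
T_{kl}(v)=v_{,k}\cdot v_{,l}-\delta_{kl}\Big(\frac12\lvert\nabla v\rvert^2+W(v)\Big),
\]
where $v_{,k}=\partial v/\partial x_k$. Differentiation gives
\begin{equation}\label{div-free}
(\dv T(u))_k=u_{,k}\cdot\big(\Delta u-\nabla_{\!u}W(u)\big)=0.
\end{equation}
Moreover, $T(a_i)=0$. Since every directional derivative of $V_{ij}$ orthogonal to $n_{ij}$ vanishes, we also have
\begin{equation}\label{tangential}
T(V_{ij})(\eta n_{ij})\,\tau=-\Big(\frac12\lvert\dot U_{ij}(\eta)\rvert^2+W(U_{ij}(\eta))\Big)\tau\quad\text{for }\tau\perp n_{ij}.
\end{equation}

The only fact that we quote from elliptic theory is the interior gradient estimate \cite[Theorem 3.9]{gilbarg-trudinger}: if $f$ is of class $C^2$ on the unit ball $B_1(x)$, then
\begin{equation}\label{poisson}
\lvert\nabla f(x)\rvert\lesssim\sup_{B_1(x)}\lvert f\rvert+\sup_{B_1(x)}\lvert\Delta f\rvert,
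\end{equation}
with a constant that depends only on the dimension. It transfers both hypotheses from $u$ to $T(u)$.

\begin{lemma}
For every $x\in\R^3$, and for $p$ as in Hypothesis \ref{hypothesis2},
\begin{gather}
\lvert T(u)(x)\rvert\lesssim\e^{-d(x)},\label{decay}\\
\lim_{R\to+\infty}T(u)(x+Rp)=T(V_{ij})(x).\label{limit}
\end{gather}
\end{lemma}

\begin{proof}
Fix a closed ball containing the wells and the ranges of $u$ and the $V_{ij}$, and let $v$, $w$ be entire solutions of \eqref{allen-cahn} with values in it. Their gradients are uniformly bounded, by \eqref{poisson}. As $\nabla_{\!u}W$ is Lipschitz on the ball, $\lvert\Delta(v-w)\rvert\lesssim\lvert v-w\rvert$. We apply \eqref{poisson} to $v-w$ and use that $T(v)$ is a locally Lipschitz function of $(v,\nabla v)$ to get
\begin{equation}\label{comparison}
\lvert T(v)(x)-T(w)(x)\rvert\lesssim\sup_{B_1(x)}\lvert v-w\rvert.
\end{equation}

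If $d(x)\le1$, then \eqref{decay} holds because $T(u)$ is bounded. Otherwise $B_1(x)$ lies in some $C_i$, and $d\ge d(x)-1$ on it. Then \eqref{decay} follows from Hypothesis \ref{hypothesis1} and \eqref{comparison} with $v=u$, $w=a_i$.

The translates $u(\,\cdot+Rp)$ are uniformly Lipschitz and converge to $V_{ij}$ on a dense set, hence uniformly on $B_1(x)$. Thus \eqref{comparison} with $v=u(\,\cdot+Rp)$, $w=V_{ij}$ gives \eqref{limit}.
\end{proof}

\section{Derivation of Young's law}
\label{section:derivation}

\begin{theorem}
Let $u$ be a bounded entire solution of \eqref{allen-cahn} that satisfies Hypotheses \ref{hypothesis1} and \ref{hypothesis2}. Then the actions and conormals of the three interfaces satisfy
\begin{equation}\label{balance}
\sigma_{12}\nu_{12}+\sigma_{23}\nu_{23}+\sigma_{31}\nu_{31}=0.
\end{equation}
\end{theorem}

\begin{proof}
Fix a smooth function $\zeta$, compactly supported in $\{x_3>0\}$ and invariant under rotations about the spine, with $\int_\R\zeta(te_3)\dd t=1$. Multiplying \eqref{div-free} by $R^{-1}\zeta(x/R)$ and integrating by parts, we find
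\begin{equation}\label{tested}
\frac1{R^2}\int_{\R^3}T(u)(x)\,(\nabla\zeta)(x/R)\dd x=0\quad\text{for all }R>0.
\end{equation}
Assign each point of $\R^3$ to its nearest interface, breaking ties in the order $12$, $23$, $31$. This partitions $\R^3$ into three Borel sets $D_{ij}$. It suffices to show that the contribution of $D_{ij}$ to \eqref{tested} tends to $\sigma_{ij}\nu_{ij}$ as $R\to+\infty$.

We fix an interface and drop its indices. In the variables
\[
x=\eta n+Rp,\qquad p=s\nu+te_3,\qquad \mathrm{d}x=R^2\dd\eta\dd s\dd t,
\]
the contribution of $D$ is
\begin{equation}\label{rescaled}
\int_{\R^3}\big(\chi_D\,T(u)\big)(\eta n+Rp)\;\nabla\zeta\Big(p+\frac{\eta}{R}\,n\Big)\dd\eta\dd s\dd t,
\end{equation}
where $\chi_D$ is the characteristic function of $D$. The integrand vanishes unless $t>0$ and $p$ lies in a fixed bounded set. On $D$ we have $d(x)=\dist(x,\Gamma)\ge\lvert\eta\rvert$, so by \eqref{decay} the integrand is $\lesssim\e^{-\lvert\eta\rvert}$. Hence dominated convergence applies, and we only need the pointwise limit for $t>0$ and $s\ne0$.

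If $s<0$, then $d(x)\ge R\lvert s\rvert$ whenever $x\in D$, and the limit is zero by \eqref{decay}. If $s>0$, then $x$ stays at distance $\lvert\eta\rvert$ from $\Gamma$ while its distance from the other two interfaces tends to infinity. Thus $x\in D$ for large $R$, and by \eqref{limit} the limit is $T(V)(\eta n)\nabla\zeta(p)$.

The symmetry of $\zeta$ gives $\nabla\zeta(p)\perp n$. By \eqref{tangential} and Fubini's theorem, $\sigma$ is therefore finite and \eqref{rescaled} tends to
\[
-\sigma\int_0^{+\infty}\!\!\int_\R\nabla\zeta(s\nu+te_3)\dd t\dd s.
\]
Here $\nabla\zeta=(\partial_s\zeta)\nu+(\partial_t\zeta)e_3$. The second term integrates to zero in $t$, and the first integrates to $-\nu\int_\R\zeta(te_3)\dd t=-\nu$. The limit is $\sigma\nu$, as required.
\end{proof}

The inner product of \eqref{balance} with $n_{12}$ reads $\sigma_{23}\sin\phi_2=\sigma_{31}\sin\phi_1$, and cyclic permutation yields \eqref{youngs-law}. When the three actions agree, \eqref{balance} says that three unit vectors sum to zero, so that all angles equal $120$ degrees.

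We remark finally that the dimension plays no role. Let $u:\R^N\to\R^m$ with $N\ge2$, and let the interfaces be finitely many half hyperplanes bounded by a common $(N-2)$-dimensional spine. Assume Hypothesis \ref{hypothesis1} in each region, and Hypothesis \ref{hypothesis2} for all $p$ in an interface and off the spine. Take any test function $\zeta$ that is invariant under rotations about the spine and has integral $1$ over it, which for $N=2$ means $\zeta(0)=1$. With $t\in\R^{N-2}$ and the factor $R^{1-N}$ in \eqref{tested}, the same proof gives $\sum\sigma_{ij}\nu_{ij}=0$.

\begin{thebibliography}{99}

\bibitem{alikakos-basic-facts}
N.~D.~Alikakos.
Some basic facts on the system $\Delta u-W_u(u)=0$.
\emph{Proc. Amer. Math. Soc.} 139:153--162, 2011.

\bibitem{alikakos-structure}
N.~D.~Alikakos.
On the structure of phase transition maps for three or more coexisting phases.
arXiv:1302.7261, 2013.

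\bibitem{aad}
N.~D.~Alikakos, P.~Antonopoulos, and A.~Damialis.
Plateau angle conditions for the vector-valued Allen--Cahn equation.
arXiv:1210.0231, 2012.

\bibitem{bethuel}
F.~Bethuel.
Asymptotics for two-dimensional vectorial Allen--Cahn systems.
arXiv:2003.10189, 2020.

\bibitem{bronsard-reitich}
L.~Bronsard and F.~Reitich.
On three-phase boundary motion and the singular limit of a vector-valued Ginzburg--Landau equation.
\emph{Arch. Rational Mech. Anal.} 124:355--379, 1993.

\bibitem{dai-fu-wang-wang}
Z.~Dai, H.~Fu, H.~Wang, and W.~Wang.
Asymptotics for two-dimensional parabolic vectorial Allen--Cahn systems.
arXiv:2609.27596, 2026.

\bibitem{gilbarg-trudinger}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic partial differential equations of second order}.
Second edition, Springer, Berlin, 1983.

\bibitem{gui}
C.~Gui.
Hamiltonian identities for elliptic partial differential equations.
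\emph{J. Funct. Anal.} 254:904--933, 2008.

\bibitem{hutchinson-tonegawa}
J.~E.~Hutchinson and Y.~Tonegawa.
Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory.
\emph{Calc. Var. Partial Differential Equations} 10:49--84, 2000.

\bibitem{ilmanen}
T.~Ilmanen.
Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature.
\emph{J. Differential Geom.} 38:417--461, 1993.

\bibitem{kowalczyk-liu-pacard}
M.~Kowalczyk, Y.~Liu, and F.~Pacard.
The space of 4-ended solutions to the Allen--Cahn equation on the plane.
arXiv:1106.1991, 2011.

\bibitem{sourdis}
C.~Sourdis.
A small remark on the derivation of the Plateau angle conditions for the vector-valued Allen--Cahn equation.
arXiv:1309.1437, 2013.

\bibitem{taylor}
J.~E.~Taylor.
The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces.
\emph{Ann. of Math. (2)} 103:489--539, 1976.

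\end{thebibliography}

\end{document}
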